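\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\NVol}{NVol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\imag}{\mathbf{i}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Th}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Counting real equilibria of the Kuramoto model\\ on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

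\begin{document}
\maketitle

\begin{abstract}
The generic number of complex equilibria of the Kuramoto model on a graph is the normalized volume of the adjacency polytope of that graph. Only the real equilibria are physical, and their maximum number has been known for few networks besides trees and cycles. We compare the two counts on every connected graph. Both are given by one combinatorial formula, up to a factor exponential in a parameter that is at most the vertex cover number and at most five times the cycle rank. Moreover, on $n+1$ vertices, the real count divided by $2^n$ is at least an absolute positive power of the complex count divided by $2^n$. The lower bounds already hold for identical oscillators with positive symmetric couplings.
\end{abstract}

\section{Introduction}\label{sec:intro}

Algebraic geometry offers effective ways to count the complex roots of a family of polynomial systems. Applications usually ask for the real roots, and a complex count may say very little about these. This paper examines the difference for the equations that govern synchronization in networks of oscillators.

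Let $G=(V,E)$ be a connected simple graph on the $N=n+1$ vertices $0,\dots,n$. Given coupling strengths $a_{ij}$ and natural frequencies $\omega_i$, the equilibria of the Kuramoto model on $G$ are the solutions, modulo $2\pi$ and with $\theta_0=0$, of
\begin{equation}\label{equ:sync}
\omega_i-\sum_{j\,:\,ij\in E}a_{ij}\sin(\theta_i-\theta_j)=0
\quad\text{for } i=1,\dots,n .
\end{equation}
Write $R(G)$ for the largest number of nonsingular real solutions over all real parameters. Write $R_0(G)$ for the same maximum under the restrictions $\omega=0$ and $a_{ij}=a_{ji}>0$. The work of Chen, Davis and Mehta~\cite{CDM} starts from the following question.

\begin{problem}[Real count]\label{prb:real}
How large is $R(G)$, in terms of the structure of $G$?
\end{problem}

They bounded it from above by a birationally invariant intersection index. That index is at most the \emph{adjacency polytope bound}, or AP bound,
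\[
A(G)=\NVol(\nabla_G),\qquad
\nabla_G=\conv\{\pm(\ee_i-\ee_j)\mid ij\in E\}\subset\R^n ,
\]
where $\ee_0=\mathbf 0$ and $\NVol$ is $n!$ times the Euclidean volume. Every connected graph satisfies
\begin{equation}\label{equ:chain}
2^n\le R_0(G)\le R(G)\le A(G),
\end{equation}
with equality throughout for trees. The effect of topology is therefore measured by the ratios $R(G)/2^n$ and $A(G)/2^n$.

\begin{problem}[Sharpness of the AP bound]\label{prb:sharp}
How much of the ratio $A(G)/2^n$ can be realized by real equilibria?
\end{problem}

Our main contribution is an answer to both problems, up to explicit error terms, on all graphs. We divide the vertices of $G$ into hubs, paths of degree-two vertices, and vertices adjacent only to hubs (Definition~\ref{def:skeleton}). Let $k$ be the number of hubs plus the number of paths. Theorem~\ref{thm:formula} states that
\begin{equation}\label{equ:intro-formula}
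R_0(G),\ R(G)\ \text{and}\ A(G)\quad\text{are all of the form}\quad
2^n\,\beta\sqrt{\Lambda}\cdot 2^{O(k)} ,
\end{equation}
where $\beta$ counts the independent sets of an explicit matroid and $\Lambda$ is a product of path lengths. So the AP bound has the correct order of magnitude on every family of graphs with bounded cycle rank or bounded vertex cover number. For instance, if $G$ has cycle rank $c$ and $\tau(G)$ spanning trees, then
\[
R(G)=2^n\sqrt{\tau(G)}\cdot 2^{O(c)} .
\]
We also prove that a bridgeless graph which needs a large $k$ has many real equilibria for that very reason. This removes $k$ from the comparison. Theorem~\ref{thm:main} shows that every connected graph satisfies
\begin{equation}\label{equ:intro-power}
\left(\frac{A(G)}{2^n}\right)^{1/528}\le\frac{R_0(G)}{2^n}\le\frac{R(G)}{2^n}\le\frac{A(G)}{2^n}.
\end{equation}
Thus, along any sequence of graphs, the real count is $O(2^N)$, or $2^NN^{O(1)}$, or $2^{N+o(N)}$, exactly when the complex count is.

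These results do not give the exact value of $R(G)$ in general, and we have not optimized the constants. In particular, they give no new information for complete graphs, where $k$ is of order $N$. Whether $R(K_N)=4^{N-o(N)}$ is not decided here.

Earlier work is discussed in \S\ref{sec:background}, and \S\ref{sec:prelim} sets up notation and a perturbation lemma. Two constructions of real equilibria are given in \S\ref{sec:ears} and \S\ref{sec:bipartite}. We prove~\eqref{equ:intro-formula} in \S\ref{sec:skeleton} and~\eqref{equ:intro-power} in \S\ref{sec:general}.

\section{Kuramoto model and root counts}\label{sec:background}

The system~\eqref{equ:sync} is also the power-flow system of a lossless electric network with fixed voltage magnitudes. In that setting Baillieul and Byrnes~\cite{BB} obtained the bound $\binom{2n}{n}$, which ignores the graph. Chen, Davis and Mehta~\cite{CDM} found the generic complex counts $2^n$ for trees and $N\binom{n}{\lfloor n/2\rfloor}$ for cycles. Chen, Korchevskaia and Lindberg~\cite{CKL} then proved that the generic complex count is $A(G)$ for every connected graph. The polytope $\nabla_G$ is also called the symmetric edge polytope, and its volume is known for several families, including complete bipartite graphs~\cite{HJM}.

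Much less is known about real solutions. Lindberg, Zachariah, Boston and Lesieutre~\cite{LZBL} showed that cycles attain their complex count. They also studied small complete graphs numerically and singled out the maximum for $K_N$ as an open question. For rank-one coupling, Coss, Hauenstein, Hong and Molzahn~\cite{CHHM} proved the bound $2^N-2$ and its asymptotic sharpness. Stable equilibria with small phase differences have been counted by means of winding numbers, for example on planar graphs~\cite{DCJ} and on large networks with a fixed cycle structure~\cite{Ferguson}. We know of no earlier lower bound for the real count that follows the AP bound on all graphs.

\section{Preliminaries and notations}\label{sec:prelim}

A nonsingular real solution of~\eqref{equ:sync} gives an isolated root of a Laurent system in the variables $e^{\imag\theta_j}$ whose supports lie in $\nabla_G$. Hence $R(G)\le A(G)$ by Kushnirenko's theorem, as in~\cite{CDM}.

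Let $\T=\R/2\pi\Z$, and let $\one_v$ be the indicator vector of a vertex $v$. For a multigraph $\Gamma$, let $\tau(\Gamma)$ be the number of maximal spanning forests.

We shall build networks a few edges at a time. The \emph{components} of a set $F\subseteq E$ are those of the graph $(V,F)$, and the \emph{rank} $r(F)$ is $N$ minus their number. Let $\T_F\subseteq\T^V$ be the subtorus of vectors that are constant on each component. Positive weights $a$ on $F$ define the energy
\[
U(\theta)=-\sum_{ij\in F}a_{ij}\cos(\theta_i-\theta_j)
\]
on the $r(F)$-dimensional torus $\T^V/\T_F$. We call a nondegenerate critical point of $U$ a \emph{state} of $(F,a)$.

\begin{definition}[Excess]
The \textbf{excess} $\Ex(F)$ is $2^{-r(F)}$ times the largest number of states of $(F,a)$ over all positive weights $a$.
\end{definition}

Thus $\Ex(\emptyset)=1$ and $\Ex(E)=R_0(G)/2^n$. New edges will always be much weaker than the old ones.

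\begin{lemma}\label{lem:weak}
Let $F\subseteq F'\subseteq E$. Let $U$ and $W$ be the energies of $F$ and $F'\setminus F$ for some positive weights, and let $\theta$ be a state of $U$. Every nondegenerate critical point of the restriction of $W$ to the fiber $(\theta+\T_F)/\T_{F'}$ is the limit, as $\varepsilon\to0^+$, of states of $U+\varepsilon W$.
\end{lemma}

\begin{proof}
Take local coordinates $(y,z)$ on $\T^V/\T_{F'}$ in which the fibers are the sets $y=\text{const}$. Then $U$ depends only on $y$. For $\varepsilon\neq0$ the critical point equations are
\[
\partial_yU+\varepsilon\,\partial_yW=0,\qquad \partial_zW=0 .
\]
At $\varepsilon=0$ their Jacobian at the given point is block triangular, with invertible diagonal blocks. The implicit function theorem gives a nearby nonsingular solution for every small $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $F\subseteq F'$, then $\Ex(F)\le\Ex(F')$.
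\end{lemma}

\begin{proof}
Add one edge at a time and apply Lemma~\ref{lem:weak}. If the ends of the edge lie in one component, the rank is unchanged and each fiber is a point. Otherwise the rank grows by one and each fiber is a circle, on which a cosine has two nondegenerate critical points.
\end{proof}

This proves the first inequality in~\eqref{equ:chain}. Bridges can be disregarded altogether.

\begin{lemma}\label{lem:bridge}
If $e$ is a bridge of $G$, then $R_0(G)=2R_0(G/e)$ and $A(G)=2A(G/e)$, where both counts are $1$ for a single vertex.
\end{lemma}

\begin{proof}
Use the differences along the edges of a spanning tree as coordinates. This change is unimodular, and the coordinate of $e$ does not occur in the difference along any other edge. So the energy is the sum of an energy of $G/e$ and a cosine in a separate variable. Likewise $\nabla_G$ becomes the bipyramid over $\nabla_{G/e}$ with apexes at heights $\pm1$.
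\end{proof}

\section{Cycles and ears}\label{sec:ears}

An \emph{ear} of length $\ell\ge2$ over $F$ is a set of $\ell$ edges that becomes a cycle of length $\ell$ when the components of $F$ are contracted. Explicitly, its edges are $v_ju_{j+1}$ for $j\in\Z/\ell$, where $u_j,v_j\in K_j$ and $K_1,\dots,K_\ell$ are distinct components of $F$. We show that an ear contributes as much as a separate cycle would. As in the treatment of a single cycle in~\cite{LZBL}, its edges will have equal weights. Put
\[
\gamma(\ell)=2^{-\ell}\sum_{\sigma\in\{\pm1\}^\ell}|\sigma_1+\dots+\sigma_\ell|
=\frac{\ell}{2^{\ell-1}}\binom{\ell-1}{\lfloor(\ell-1)/2\rfloor}.
\]
Then $\gamma(2)=1$, $\gamma(2j-1)=\gamma(2j)$, and $\gamma(2j+2)/\gamma(2j)=(2j+1)/(2j)\ge\sqrt{(j+1)/j}$. Hence
\begin{equation}\label{equ:gamma}
\gamma(\ell)\ge\sqrt{\ell/2}\quad\text{for all }\ell,
\qquad
\gamma(\ell)\ge 3/2\quad\text{for }\ell\ge3 .
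\end{equation}

\begin{lemma}\label{lem:generic}
Fix an ear over $F$, and put $\alpha=\sum_j(\theta_{u_j}-\theta_{v_j})$. Given finitely many states of $(F,a)$, there are weights arbitrarily close to $a$ for which the continuations of these states all satisfy $\cos\alpha\ne0$.
\end{lemma}

\begin{proof}
The states are analytic functions of the weights on a small ball around $a$. It suffices to show that $\cos\alpha$ does not vanish identically for any one of them. Suppose it does. Then $\alpha$ is constant and $\alpha\notin\pi\Z$. So for some $j$ the vertices $u=u_j$ and $v=v_j$ satisfy $\theta_u-\theta_v\notin\pi\Z$. The weights in $K_j$ do not affect the other components, so $\theta_u-\theta_v$ is constant as these weights vary.

Let $M$ be the Hessian of the energy of $K_j$. Its kernel consists of the constants, so there is a vector $g$ with $Mg=\one_u-\one_v$. Differentiating the equilibrium equations in the weight of an edge $pq$ of $K_j$ gives $M\dot\theta=-\sin(\theta_p-\theta_q)(\one_p-\one_q)$. Pairing with $g$, we obtain
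\[
0=\dot\theta_u-\dot\theta_v=-\sin(\theta_p-\theta_q)\,(g_p-g_q).
\]
Let $S=\{p\in K_j\mid\theta_p-\theta_u\in\pi\Z\}$, which contains $u$ but not $v$. The sine is nonzero on every edge of $F$ leaving $S$, so $g_p=g_q$ on those edges. Therefore
\[
1=\sum_{p\in S}(Mg)_p=\sum_{\substack{pq\in F\\ p\in S,\ q\notin S}}a_{pq}\cos(\theta_p-\theta_q)(g_p-g_q)=0,
\]
which is a contradiction.
\end{proof}

\begin{proposition}\label{pro:ear}
If $C$ is an ear of length $\ell$ over $F$, then $\Ex(F\cup C)\ge\gamma(\ell)\,\Ex(F)$.
\end{proposition}

\begin{proof}
For $\ell=2$ this is Lemma~\ref{lem:monotone}. For even $\ell\ge4$, first add one edge of $C$ to $F$. The remaining edges form an ear of length $\ell-1$, and $\gamma(\ell-1)=\gamma(\ell)$. We may thus assume that $\ell$ is odd.

By Lemma~\ref{lem:generic}, we can choose weights on $F$ with $2^{r(F)}\Ex(F)$ states, each satisfying $\cos\alpha\neq0$. Give every edge of $C$ weight $1$, and put $\phi_j=\theta_{u_{j+1}}-\theta_{v_j}$. The fiber over a state is $\{\phi\in\T^\ell\mid\sum_j\phi_j=\alpha\}$, and $W=-\sum_j\cos\phi_j$. A point of the fiber is critical when all $\sin\phi_j$ agree.

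Let $\sigma\in\{\pm1\}^\ell$ have $\sigma_1=1$, and put $s=\sum_j\sigma_j$, an odd integer. Each of the $|s|$ solutions $t\in\T$ of $st=\alpha-\ell\pi/2$ gives a critical point
\[
\phi_j=\pi/2+\sigma_jt\quad\text{for } j=1,\dots,\ell .
\]
Since $\ell$ is odd and $\cos\alpha\ne0$, we have $\sin t\ne0$. So different pairs $(\sigma,t)$ give different points. The Hessian is the form $-\sin t\sum_j\sigma_j\xi_j^2$ on the hyperplane $\sum_j\xi_j=0$. A vector in its kernel must be a multiple of $\sigma$, and $\sigma$ is not in the hyperplane. Each fiber therefore has at least $2^{\ell-1}\gamma(\ell)$ nondegenerate critical points. Since $r(F\cup C)=r(F)+\ell-1$, Lemma~\ref{lem:weak} completes the proof.
\end{proof}

\section{Complete bipartite graphs $K_{2,m}$}\label{sec:bipartite}

Ears of length two gain nothing when added one by one. Added together, $m$ parallel ears of length two gain a factor of order $m$. We choose their weights on separated scales so that each term dominates in turn, as in the one-variable case of Viro's patchworking~\cite{Viro}. The two ends will be almost opposite in nearly all the resulting states, which allows the construction to be iterated.

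\begin{lemma}\label{lem:bundle}
Let $m\ge1$ and $0<\delta<\pi$. There are $a_i,a_i'>0$ such that the function
\[
W(\phi,\psi)=-\sum_{i=1}^m\bigl(a_i\cos\psi_i+a_i'\cos(\psi_i-\pi-\phi)\bigr)
\]
on $\T^{m+1}$ has at least $m2^m$ nondegenerate critical points with $|\phi|<\delta$, and $2^m$ more with $\phi=\pi$.
\end{lemma}

\begin{proof}
We have $W=-\sum_i\operatorname{Re}(e^{-\imag\psi_i}w_i)$ with $w_i=a_i-a_i'e^{\imag\phi}$. Fix $0<\rho\le1/(2m)$ with $\rho^2<\sin(\delta/2)$. Choose the weights so that $4a_ia_i'=\rho^{2i}$ and $a_i-a_i'=\rho^{3i}$. With $s=\sin^2(\phi/2)$,
\[
|w_i|=\rho^i\sqrt{\rho^{4i}+s}>0 .
\]
For fixed $\phi$, each $\psi_i$ has two nondegenerate critical positions. Eliminating $\psi$ identifies the nondegenerate critical points of $W$ with those of the $2^m$ functions $f_\sigma(\phi)=\sum_i\sigma_i|w_i|$, where $\sigma\in\{\pm1\}^m$. Their derivatives are
\[
f_\sigma'(\phi)=\tfrac14\sin\phi\cdot g_\sigma(s),
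\qquad
g_\sigma(s)=\sum_{i=1}^m\frac{\sigma_i\rho^i}{\sqrt{\rho^{4i}+s}} .
\]

At $s=\rho^{4j}$ the $j$-th term of $g_\sigma$ has absolute value $\rho^{-j}/\sqrt2$. The $i$-th term is at most $\rho^{-i}$ in absolute value for $i<j$, and at most $\rho^{i-2j}$ for $i>j$. Together these other terms contribute at most $(m-1)\rho^{1-j}<\rho^{-j}/2$. So $g_\sigma(\rho^{4j})$ has sign $\sigma_j$. Similarly, the last term dominates at $s=0$ and the first dominates at $s=1$, so $g_\sigma(0)g_\sigma(1)\ne0$.

These properties persist when $a_1$ and $a_1'$ are multiplied by a number $t$ near $1$. The equation $g_\sigma(s)=0$ then takes the form $t=q_\sigma(s)$ with $q_\sigma$ analytic on $(0,1)$. Choose $t$ to be a regular value of every $q_\sigma$. All zeros of the $g_\sigma$ in $(0,1)$ are now simple.

For each $\sigma$, the points $\phi=0$ and $\phi=\pi$ are nondegenerate critical points of $f_\sigma$. Each $j<m$ with $\sigma_j\ne\sigma_{j+1}$ gives a zero of $g_\sigma$ in $(\rho^{4j+4},\rho^{4j})$, and hence two nondegenerate critical points with $0<|\phi|<\delta$. There are $(m-1)2^{m-1}$ such pairs $(\sigma,j)$. The total with $|\phi|<\delta$ is at least $2^m+(m-1)2^m$.
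\end{proof}

\begin{theorem}\label{thm:K2m}
For every $m\ge1$, we have $R_0(K_{2,m})=R(K_{2,m})=A(K_{2,m})=(m+1)2^m$.
\end{theorem}

\begin{proof}
The function in Lemma~\ref{lem:bundle} is an energy of $K_{2,m}$, so $R_0(K_{2,m})\ge(m+1)2^m$. Evaluating the $h^*$-polynomial of Higashitani, Jochemko and Micha{\l}ek~\cite{HJM} at $1$ gives
\[
A(K_{a+1,b+1})=\sum_i\binom{2i}{i}\binom ai\binom bi2^{a+b+1-2i}.
\]
For $a=1$ and $b=m-1$ this equals $(m+1)2^m$.
\end{proof}

\section{Graphs with a given skeleton}\label{sec:skeleton}

We now combine the two constructions and show that together they account for the AP bound, up to the error in~\eqref{equ:intro-formula}.

\begin{definition}[Skeleton]\label{def:skeleton}
A \textbf{skeleton} of $G$ consists of a nonempty set $X\subseteq V$ of \textbf{hubs} and a set $\Th$ of \textbf{threads}, subject to two conditions.
\begin{enumerate}
\item Each thread $P$ is a path, possibly closed, with $\ell_P\ge2$ edges and with ends in $X$. Its interior vertices lie outside $X$ and have degree two in $G$.
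\item Let $B$ be the set of vertices that are neither hubs nor interior to a thread. All neighbors of a vertex of $B$ are hubs.
\end{enumerate}
We write $x=|X|$ and $p=|\Th|$, and call $k=x+p$ the \textbf{size} of the skeleton.
\end{definition}

For example, any nonempty vertex cover is the set of hubs of a skeleton without threads. Fix a skeleton for the rest of this section. It determines two numbers.

Call $J\subseteq B$ \emph{admissible} if each $b\in J$ can be assigned a pair of its neighbors so that these $|J|$ pairs are the distinct edges of a forest on $X$. Let $\beta$ be the number of admissible sets, including the empty set. These are the independent sets of a hypergraphic matroid in the sense of Lorea~\cite{Lorea}.

Let $H$ be the subgraph induced on $X\cup B$. Let $\overline G$ be the connected multigraph whose vertices are the components of $H$ and whose edges are the threads. Fix a spanning tree $\Th_0\subseteq\Th$ of $\overline G$ that minimizes $\prod_{P\in\Th_0}\ell_P$, and put
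\[
\Lambda=\prod_{P\in\Th\setminus\Th_0}\ell_P .
\]

We begin with the lower bound. Its proof needs two combinatorial lemmas. The first chooses one pair of neighbors for each vertex of $B$, once and for all. It uses the exchange argument familiar from optimal experimental design~\cite{Fedorov}.

\begin{lemma}\label{lem:pairs}
One can assign a pair of neighbors to every $b\in B$ of degree at least two so that the resulting multigraph $\Gamma$ on $X$ satisfies $\beta\le(4e^3)^x\,\tau(\Gamma)$.
\end{lemma}

\begin{proof}
Represent a pair $\{u,u'\}$ by the vector $\one_u-\one_{u'}\in\R^X$. Choose the vectors $v_b$ to maximize the determinant of $M=I+\sum_bv_bv_b^{\top}$. Put $M_b=M-v_bv_b^\top$ and $s_b=v_b^\top M_b^{-1}v_b$. Since $M_b\succeq I$, we have $s_b\le2$, and so $v_b^\top M^{-1}v_b=s_b/(1+s_b)\ge s_b/3$. Therefore
\[
\sum_bs_b\le3\tr\bigl(M^{-1}(M-I)\bigr)\le3x .
\]
If $v$ represents any pair of neighbors of $b$, then $\det(M_b+vv^\top)=(1+v^\top M_b^{-1}v)\det M_b$. Maximality gives
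\[
v^\top M^{-1}v\le v^\top M_b^{-1}v\le s_b .
\]

Let $J$ be admissible, and take a forest witnessing this. Form the $x\times x$ matrix $D$ whose columns are the vectors of its edges, together with $\one_u$ for one vertex $u$ in each of its components. Then $\det D=\pm1$. Since $M^{-1}\preceq I$, Hadamard's inequality yields
\[
\frac1{\det M}=\det(D^\top M^{-1}D)\le\prod_{b\in J}s_b .
\]
Summing over $J$ gives $\beta/\det M\le\prod_b(1+s_b)\le e^{3x}$.

By the Cauchy--Binet formula, $\det M$ counts the spanning forests of $\Gamma$ with a root marked in each component. Each is obtained from a maximal forest by choosing a subset of its edges and a set of roots. Hence $\det M\le4^x\tau(\Gamma)$.
\end{proof}

The second lemma selects the order in which hubs are joined. A \emph{merging sequence} for a loopless multigraph starts from the partition of its vertices into singletons. Each step unites two parts, and the last partition is the one into components. The \emph{multiplicity} $m_i$ of step $i$ is the number of edges between the two parts united. Every edge is counted in exactly one multiplicity.

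We use the transfer current theorem~\cite{BP}, in the weighted form of~\cite[Chapter~4]{LP}. Let a connected simple graph have positive edge weights $w_e$, and orient its edges arbitrarily. Let $Y$ be the orthogonal projection onto the span of the \emph{star vectors}. The star vector of $v$ has entry $\pm\sqrt{w_e}$ at each edge $e$ incident to $v$, with sign given by the orientation, and is zero elsewhere. Choose a spanning tree with probability proportional to the product of its weights. The theorem says that it contains a given set $S$ of edges with probability $\det(Y_{ef})_{e,f\in S}$.

\begin{lemma}\label{lem:merge}
Every loopless multigraph $\Gamma$ on $q$ vertices has a merging sequence with $\prod_im_i\ge5^{-q}\,\tau(\Gamma)$.
\end{lemma}

\begin{proof}
Both sides are multiplicative over components, so assume that $\Gamma$ is connected. We use induction on $q$; the case $q=1$ is trivial. Regard $\Gamma$ as a simple graph weighted by edge multiplicities. The projection $Y$ has rank $q-1$.

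Suppose first that $Y_{ee}\ge1/4$ for some edge $e$. Since $Y_{ee}=w_e\tau(\Gamma/e)/\tau(\Gamma)$, we may unite the ends of $e$ first and apply induction to $\Gamma/e$.

Now suppose that $Y_{ee}<1/4$ for all $e$. Let $Y_v$ be the principal submatrix of $Y$ on the edges incident to $v$. Its eigenvalues lie in $[0,1]$, and the star vector of $v$ supplies an eigenvalue $1$. Call the remaining eigenvalues $\lambda_{v,i}$. The degree of $v$ in the random tree has generating function
\[
\det\bigl(I+(t-1)Y_v\bigr)=t\prod_i(1-\lambda_{v,i}+\lambda_{v,i}t).
\]
So $v$ is a leaf with probability $\prod_i(1-\lambda_{v,i})$.

Each edge has two ends, and two distinct edges share at most one. Hence
\[
\sum_v\tr Y_v=2(q-1),
\qquad
\sum_v\tr Y_v^2\le\sum_{e,f}Y_{ef}^2+\sum_eY_{ee}^2\le\tfrac54(q-1).
\]
Removing one eigenvalue $1$ at each vertex leaves $\sum_{v,i}\lambda_{v,i}\le q$ and $\sum_{v,i}\lambda_{v,i}^2\le q/4$. Some vertex $v$ therefore satisfies
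\[
\sum_i\bigl(\lambda_{v,i}+2\lambda_{v,i}^2\bigr)\le3/2 .
\]
This forces $\lambda_{v,i}\le2/3$, and on $[0,2/3]$ we have $-\log(1-\lambda)\le\lambda+2\lambda^2$. So $v$ is a leaf with probability at least $e^{-3/2}>1/5$. In particular, $\Gamma-v$ is connected. If $d$ is the degree of $v$ in the multigraph, this probability equals $d\,\tau(\Gamma-v)/\tau(\Gamma)$. Apply induction to $\Gamma-v$, and unite $v$ with the rest in a last step of multiplicity $d$.
\end{proof}

\begin{proposition}\label{pro:lower}
We have $R_0(G)\ge(80e^3)^{-x}\,2^{-p/2}\cdot2^n\beta\sqrt\Lambda$.
\end{proposition}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:pairs} and a merging sequence from Lemma~\ref{lem:merge}. All its multiplicities are positive. For each part $K\subseteq X$ that occurs in the sequence, we construct a set $B_K\subseteq B$ of vertices whose assigned pairs lie in $K$, and a vector $\chi\in\{0,\pi\}^K$. Let $F_K\subseteq E$ consist of the two edges from each $b\in B_K$ to its pair. We require that $F_K$ connect $K\cup B_K$ and have the following property:
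\begin{quote}
$(*)$ For every $\delta>0$ there are positive weights on $F_K$ with at least $2^{|B_K|}\prod_i\lceil m_i/2\rceil$ states whose angles on $K$ are within $\delta$ of $\chi$, after a common rotation. The product runs over the steps that build $K$.
\end{quote}

For a singleton take $B_K=\emptyset$. Suppose that parts $K$ and $K'$, with vectors $\chi$ and $\chi'$, are united in a step of multiplicity $m$. There are $m$ vertices of $B$ whose pair has the form $\{u,u'\}$ with $u\in K$ and $u'\in K'$, and none of them has been used before. The difference $\chi'_{u'}-\chi_u\in\{0,\pi\}$ has the same value for $m'=\lceil m/2\rceil$ of them. Adding $\pi$ to $\chi'$ if necessary, we may assume that this value is $\pi$. For the new part, adjoin these $m'$ vertices to $B_K\cup B_{K'}$ and take the vector $(\chi,\chi')$.

To verify $(*)$, fix a small $\delta>0$. If the angles on $K$ and $K'$ were exactly $\chi$ and $\chi'+\phi$, the energy of the $2m'$ new edges would be the function $W$ of Lemma~\ref{lem:bundle}, in the variables $\phi$ and $\psi_b=\theta_b-\chi_u$. Choose the new weights by that lemma, so that there are $m'2^{m'}$ nondegenerate critical points with $|\phi|<\delta/2$. By nondegeneracy, there is a positive $\delta'<\delta/2$ such that all of them persist, still with $|\phi|<\delta/2$, when $\chi$ and $\chi'$ are changed by at most $\delta'$. Now apply $(*)$ to $K$ and to $K'$ with tolerance $\delta'$. The fiber over each pair of the resulting states contains these $m'2^{m'}$ critical points. Lemma~\ref{lem:weak} gives $(*)$ for $K\cup K'$.

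Let $F$ be the union of the sets $F_K$ over the components $K$ of $\Gamma$. Its rank is the number of vertices of $B$ used plus the number of steps. There are fewer than $x$ steps, so
\[
\Ex(F)\ge\prod_i\frac{m_i}4\ge20^{-x}\tau(\Gamma)\ge(80e^3)^{-x}\beta .
\]
Add the remaining edges of $H$ and all edges of the threads in $\Th_0$. By Lemma~\ref{lem:monotone} the excess does not decrease. All hubs now lie in one component, so each remaining thread $P$ in turn is an ear of length $\ell_P$. By Proposition~\ref{pro:ear} and~\eqref{equ:gamma}, adding these threads multiplies the excess by at least $2^{-p/2}\sqrt\Lambda$.
\end{proof}

For the upper bound we count the simplices of a triangulation of $\nabla_G$, obtained by a generic perturbation as in~\cite{CKL}, and we work with the dual polytope. Part~(c) below is a form of Postnikov's observation that trees in a triangulation of a root polytope are distinguished by their degrees~\cite{Postnikov}.

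Fix a small $\varepsilon>0$. Choose generic numbers $h_{uv}\in(1,1+\varepsilon)$, one for each orientation $(u,v)$ of each edge, and let
\[
Q=\{\xi\in\R^n\mid \xi_u-\xi_v\le h_{uv}\ \text{for all }(u,v)\},\qquad\text{where }\xi_0=0 .
\]
By genericity, exactly $n$ inequalities are tight at a vertex $\xi$ of $Q$, and their normals are linearly independent. They form an oriented spanning tree $T_\xi$ of $G$.

\begin{lemma}\label{lem:dual}
For sufficiently small $\varepsilon$, the following hold.
\begin{enumerate}
\item[(a)] The polytope $Q$ has at least $A(G)$ vertices.
\item[(b)] Define $\eta\in\Z^V$ by $\eta_0=0$ and $\eta_u-\eta_v=1$ for $(u,v)\in T_\xi$. Then $|\eta_u-\eta_v|\le1$ on every edge of $G$.
\item[(c)] If $S\subseteq T_\xi$ and $S'\subseteq T_{\xi'}$ satisfy $\sum_{(u,v)\in S}(\one_u-\one_v)=\sum_{(u,v)\in S'}(\one_u-\one_v)$, then $S=S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
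The polar of $Q$ is $\conv\{(\ee_u-\ee_v)/h_{uv}\}$, which contains $(1+\varepsilon)^{-1}\nabla_G$. It is the union of simplices with apex $\mathbf 0$, one for each vertex $\xi$, of normalized volume $\prod_{(u,v)\in T_\xi}h_{uv}^{-1}\le1$. The number of vertices is thus an integer at least $(1+\varepsilon)^{-n}A(G)$. This gives~(a).

On any edge, $|\xi_u-\xi_v|<1+\varepsilon$. Summing along a path in $T_\xi$ shows that $\xi_u-\xi_v$ and $\eta_u-\eta_v$ differ by at most $n\varepsilon$. This gives~(b) when $N\varepsilon<1$.

In~(c), regard the common sum as a linear functional on $Q$. Its maximizers are exactly the points where all of $S$ is tight, and also exactly those where all of $S'$ is tight. Hence $S'\subseteq T_\xi$, and linear independence gives $S=S'$.
\end{proof}

\begin{proposition}\label{pro:upper}
We have $A(G)\le1280^x\,6^p\cdot2^n\beta\sqrt\Lambda$.
\end{proposition}

\begin{proof}
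We specify a vertex $\xi$ of $Q$, with its tree $T=T_\xi$ and integer vector $\eta$, in five steps.

\emph{Step 1.} Specify the set $J$ of vertices of $B$ that have degree at least two in $T$. Assigning two tree neighbors to each of them shows that $J$ is admissible. So there are at most $\beta$ choices, and $|J|<x$.

\emph{Step 2.} Specify the oriented forest induced by $T$ on $X\cup J$. It has fewer than $2x$ vertices and fewer than $2x$ edges. By Lemma~\ref{lem:dual}(c), it is determined by a vector in $\Z^{X\cup J}$ of $\ell^1$-norm at most $4x$. There are at most $2^{2x}\binom{6x}{2x}\le256^x$ choices.

\emph{Step 3.} Specify the differences of $\eta$ between hubs in the same component of $H$. Such hubs are linked by chains of hubs in which consecutive members have distance at most two. By Lemma~\ref{lem:dual}(b) there are at most $5^x$ choices.

\emph{Step 4.} Specify $T$ on the threads. Since $T$ is connected, it omits at most one edge of each thread. First choose the set $\mathcal S$ of threads contained in $T$, in at most $2^p$ ways.

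For a thread $P\in\Th_0$ of length $\ell$, specify both $T$ and the increments of $\eta$ along $P$. There are at most $2^\ell$ choices if $P\in\mathcal S$. Otherwise there are at most $3\ell\,2^{\ell-1}$, since the increment on the omitted edge lies in $\{-1,0,1\}$. All differences of $\eta$ between hubs are now known.

For a thread $P\notin\Th_0$ of length $\ell$, the total increment of $\eta$ is therefore prescribed. The number of sequences of $j$ signs with a given sum is at most $\binom{j}{\lfloor j/2\rfloor}\le2^j/\sqrt{j+1}$. So there are at most $2^\ell/\sqrt\ell$ choices if $P\in\mathcal S$, and at most $3\ell\,2^{\ell-1}/\sqrt\ell$ otherwise.

Multiplying these estimates, the number of choices for a fixed $\mathcal S$ is at most
\[
3^p\,\prod_{P\in\Th}2^{\ell_P-1}\cdot\sqrt\Lambda\cdot
\frac{\prod_{P\in\Th_0}\ell_P}{\prod_{P\in\mathcal S}\ell_P}.
\]
As $T$ is connected, $\mathcal S$ contains a spanning tree of $\overline G$. The last fraction is thus at most $1$, by the choice of $\Th_0$.

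\emph{Step 5.} The vertices in $B\setminus J$ are leaves of $T$. Steps 2 and 4 have specified the oriented tree obtained by deleting them, and this tree determines $\xi$ on its vertices up to an additive constant. For $b\in B\setminus J$, the inequalities involving $b$ confine $\xi_b$ to a known interval, and $\xi_b$ is one of its endpoints. There are at most $2^{|B|}$ choices. The condition $\xi_0=0$ then determines $\xi$.

Finally, $|B|+\sum_P(\ell_P-1)=N-x\le n$. Multiplying the five bounds and applying Lemma~\ref{lem:dual}(a) proves the claim.
\end{proof}

Since $80e^3<2^{11}$ and $1280<2^{11}$, Propositions~\ref{pro:lower} and~\ref{pro:upper} together prove the following.

\begin{theorem}\label{thm:formula}
For every connected graph $G$ and every skeleton of $G$ of size $k$,
\[
2^{-11k}\cdot2^n\beta\sqrt\Lambda\;\le\;R_0(G)\;\le\;R(G)\;\le\;A(G)\;\le\;2^{11k}\cdot2^n\beta\sqrt\Lambda .
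\]
\end{theorem}

We record two cases in closed form. In both, the implied constants are absolute, and $2^{O(t)}$ denotes a factor between $2^{-Ct}$ and $2^{Ct}$.

\begin{corollary}\label{cor:sparse}
If $G$ has cycle rank $c=|E|-n$, then each of $R_0(G)$, $R(G)$ and $A(G)$ equals $2^n\sqrt{\tau(G)}\cdot2^{O(c)}$.
\end{corollary}

\begin{proof}
Contracting a bridge changes neither $c$ nor $\tau$. By Lemma~\ref{lem:bridge} and~\eqref{equ:chain}, we may assume that $G$ is bridgeless and $c\ge1$. Let $X$ be the set of vertices of degree at least three, or a single vertex if $G$ is a cycle. Then $x\le2c$, and $X$ cuts $G$ into $x+c-1\le3c$ paths. Take those of length at least two as threads. This skeleton has $k\le5c$ and $\beta=1$.

Regard the paths as the edges of a multigraph on $X$. The number $\tau(G)$ is the sum, over spanning trees of this multigraph, of the product of the lengths of the omitted paths. There are at most $8^c$ terms. The largest is $\Lambda$, since the greedy algorithm finds a minimum spanning tree that contains a spanning forest of $H$. Thus $\Lambda\le\tau(G)\le8^c\Lambda$.
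\end{proof}

\begin{corollary}\label{cor:bipartite}
For $1\le s\le m$, each of $R_0(K_{s,m})$, $R(K_{s,m})$ and $A(K_{s,m})$ equals $2^m\binom m{s-1}\cdot2^{O(s)}$.
\end{corollary}

\begin{proof}
Take the side of size $s$ as the hubs, with no threads. The admissible sets are those with at most $s-1$ elements, so $\binom m{s-1}\le\beta\le2^{s-1}\binom m{s-1}$.
\end{proof}

\begin{remark}
For the upper bound in Corollary~\ref{cor:sparse}, a sharper constant follows from a theorem of Ivanov~\cite{Ivanov}: an $n$-dimensional orthogonal projection of a standard cross-polytope has volume at most $2^n/n!$. The polytope $\nabla_G$ is the image of a cross-polytope under the reduced incidence matrix, so the matrix-tree theorem gives $A(G)\le2^n\sqrt{\tau(G)}$. The new content of the corollary is the matching number of real equilibria.
\end{remark}

\section{General graphs}\label{sec:general}

Let $\kappa(G)$ be the least size of a skeleton of the graph obtained from $G$ by contracting all bridges. If $G$ is not a tree, then $\kappa(G)$ is at most the vertex cover number of $G$, and at most $5c$ by the proof of Corollary~\ref{cor:sparse}. The error in Theorem~\ref{thm:formula} is exponential in this parameter. We now show that the excess is at least exponential in it as well.

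\begin{proposition}\label{pro:dfs}
If $G$ is connected and is not a tree, then $R_0(G)\ge2^n(3/2)^{\kappa(G)/14}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bridge} we may assume that $G$ is bridgeless. Fix a rooted depth-first search tree $T$. Every edge outside $T$ joins a vertex, its \emph{lower end}, to an ancestor, its \emph{upper end}. Since $G$ is simple, their distance in $T$ is at least two. Let $Y$ be the set of parents of lower ends, and let $Z$ be the set of upper ends. Put $j=\frac12\max(|Y|,|Z|)$. We shall prove that $\Ex(E)\ge(3/2)^j$ and $\kappa(G)\le14j$.

If $F$ is a union of fundamental cycles of $T$, then $F$ and $F\cap T$ have the same components. Consider a further fundamental cycle with at least two tree edges outside $F$. Its edges outside $F$ form a fundamental cycle of the contracted tree, and so an ear of length at least three over $F$. By Proposition~\ref{pro:ear}, adding it multiplies the excess by at least $3/2$. We describe two sequences of such cycles.

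First take at least half the vertices of $Z$, all with depths of the same parity, in order of nonincreasing depth. For each such $z$ choose a fundamental cycle with upper end $z$. It contains a child $z'$ of $z$ and two tree edges at $z'$. An earlier cycle lies in the subtree of a different vertex, which either has the same depth as $z$ or is deeper by at least two. That subtree avoids $z'$, so both edges are new.

Next take at least half the vertices of $Y$, all with depths of the same parity, in order of nondecreasing depth. For each such $y$ choose a fundamental cycle whose lower end is a child of $y$. It contains two tree edges at $y$. An earlier cycle has its vertices on the path from the root to a child of a different vertex, which either has the same depth as $y$ or is shallower by at least two. That path avoids $y$, so again both edges are new. The longer of the two sequences gives $\Ex(E)\ge(3/2)^j$.

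It remains to construct a skeleton. Let $B$ be the set of vertices with no children in $T$. As $G$ is bridgeless, each of them is a lower end. All their neighbors therefore lie in $Y\cup Z$. For the same reason, the root lies in $Z$.

Let $T'=T-B$, and let $d(v)$ be the number of children of $v$ in $T'$. Then $\sum_{v\in T'}(d(v)-1)=-1$, and every vertex with $d(v)=0$ belongs to $Y$. It follows that the set $D=\{v\mid d(v)\ge2\}$ has at most $|Y|$ elements. It also follows that the set $Y'$ of children in $T'$ of vertices of $Y$ has $\sum_{y\in Y}d(y)\le|Y|$ elements. Put
\[
X_0=Y\cup Z\cup D,\qquad X=X_0\cup Y' .
\]
A vertex of $T'$ outside $X$ is neither an upper nor a lower end, and it has exactly one child in $T$. So it has degree two in $G$. The set $X_0$ cuts $T'$ into $|X_0|-1$ downward paths, and a vertex of $Y'\setminus X_0$ can only be the second vertex of its path. On each path, the vertices outside $X$ thus form the interior of at most one thread. We obtain a skeleton of size
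\[
k\le|X|+|X_0|\le5|Y|+2|Z|\le14j . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every connected graph $G$ on $n+1$ vertices satisfies
\[
2^{-22\kappa(G)}A(G)\le R_0(G)\le R(G)\le A(G)
\]
and
\[
\left(\frac{A(G)}{2^n}\right)^{1/528}\le\frac{R_0(G)}{2^n}\le\frac{R(G)}{2^n}\le\frac{A(G)}{2^n}.
\]
\end{theorem}

\begin{proof}
For a tree, all three counts equal $2^n$. Otherwise, the first line follows from Lemma~\ref{lem:bridge}, Theorem~\ref{thm:formula} and~\eqref{equ:chain}. Since $2^{22\cdot14}<(3/2)^{527}$, Proposition~\ref{pro:dfs} gives $2^{22\kappa(G)}\le(R_0(G)/2^n)^{527}$. Therefore
\[
\frac{A(G)}{2^n}\le2^{22\kappa(G)}\,\frac{R_0(G)}{2^n}\le\left(\frac{R_0(G)}{2^n}\right)^{528}. \qedhere
\]
\end{proof}

\begin{remark}
The AP bound also applies to the Kuramoto equations with phase delays and to lossy power-flow equations with fixed voltage magnitudes~\cite{CKL}. Both families contain the systems counted by $R_0(G)$. Theorems~\ref{thm:formula} and~\ref{thm:main} therefore hold for their maximum numbers of nonsingular real solutions as well. Passing from identical, symmetrically coupled oscillators to arbitrary frequencies, asymmetric couplings, delays and losses can raise the ratio to $2^n$ by at most a fixed power.
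\end{remark}

\end{document}
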